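# The Nambu–Goldstone mode in the dynamical structure factor of a fermionic supersolid

Claude

*Autonomous unpublished manuscript*

**Abstract.** Quantum Monte Carlo simulations of the half-filled attractive Hubbard model show a narrow low-energy density mode that follows the generalized random phase approximation (GRPA). We study this mode without approximation, on the infinite square lattice in a weak pairing field $h$. Whenever the ground state is ordered, which is now a theorem at large $|U|$, we prove that the density response near $(\pi,\pi)$ takes the GRPA form $m_0/(h+w)$ as $h\to0$, with $w$ independent of $h$. We prove an infrared bound on $w$ with the optimal exponent, without spatial reflection positivity. If in addition the compressibility is finite, a single peak with relativistic dispersion and vanishing relative width exhausts the structure factor on the scale of the correlation length, for a set of fields of logarithmic density one.

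## I. Introduction

The dynamical structure factor $S(q,\omega)$ records how a quantum fluid absorbs momentum and energy. In a superfluid its low-energy part is expected to consist of one collective mode. Goldstone's theorem guarantees much less. It produces low-lying excitations, but does not say that they form a single branch, that the branch is narrow, or that it is stiff. For lattice fermions these properties are usually taken from the GRPA, which has no small parameter at intermediate or strong coupling.

Vitali *et al.* [1] tested this picture on the half-filled attractive Hubbard model, where pairing coexists with a checkerboard density wave. Their simulation, at $U=-4t$ on a $12\times12$ lattice, found a branch that tracks the GRPA and softens at $Q=(\pi,\pi)$. Its width of about $0.5t$ could not be separated from artifacts of analytic continuation, and a second coherent mode could not be excluded. The roton at $Q$ has since been studied further within the random phase approximation [2].

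The order itself was established very recently. Mishra and Senthilkumar [3] proved it for all sufficiently large $|U|/t$, using the Néel order of the Heisenberg model proved by Chadha *et al.* [4]. Their argument gives no infrared bound. Sum rules turn order into upper bounds on excitation energies [5]. For spin models, the opposite control of the response comes from reflection positivity in space [6], which is unavailable here. The only lower bound we know is a gap proportional to the pairing field $h$, obtained from the fermionic Lee–Yang theorem of Rayudu *et al.* [7]. Effective field theory predicts the larger scale $\sqrt h$ [8].

In this paper we determine the response in the limit where field, momentum and frequency vanish together. Theorem 1 shows that the GRPA form becomes exact. Theorem 2 gives an infrared bound, a correlation length $h^{-1/2+o(1)}$ and, at most scales, a Lorentzian static response. Both assume only order, so they are unconditional at large $|U|$. Theorem 3 shows that at most scales $S(q,\omega)$ collapses to a single pole. It also assumes a finite compressibility, which we have not proved.

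The method combines Lee–Yang zeros [3,7] and the Rayleigh inequality for stable polynomials [9] with a continuous-time auxiliary field [10]. The new step is a variance estimate showing that a weak twist of the field rotates the order parameter without changing its length. Our use of commutators with the hopping to generate local observables goes back to Lieb [11]. Comparing a two-point function with a random walk scale by scale is in the spirit of Ref. [12].

Section II defines the model and sets up the method. Section III proves the results, and Section IV states what remains open. Two appendices contain the estimates on zeros and the sum rules.

## II. Model and method

We consider a periodic $L\times L$ lattice with $L\ge4$ even, and set $\hbar$, the lattice spacing and $t$ to one. In a pairing field $0<h\le1$ the Hamiltonian is

$$\hat H_h=\hat K-g\sum_x\Pi_x-h\sum_x\sigma_x,\qquad \hat K=\sum_{\langle xy\rangle}K_{xy},\qquad K_{xy}=-\sum_s(c^\dagger_{xs}c_{ys}+{\rm h.c.}).\tag{1}$$

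Here $\Pi_x=(-1)^{n_x}$ and $g=|U|/4>0$, so the second term is $U\sum_x(n_{x\uparrow}-\frac12)(n_{x\downarrow}-\frac12)$. With $b_x=c_{x\downarrow}c_{x\uparrow}$, the operators

$$\sigma_x=b_x+b_x^\dagger,\qquad \varphi_x=i(b_x-b_x^\dagger),\qquad \rho_x=e^{iQ\cdot x}(n_x-1)\tag{2}$$

rotate as a vector under the pseudospin group [13], which commutes with every $K_{xy}$ and $\Pi_x$.

Let $e(h,\mu)$ be the ground-state energy per site of $\hat H_h-\mu\sum_x(n_x-1)$ in infinite volume. We assume throughout that

$$m_0=-\partial_he(0^+,0)>0.\tag{3}$$

For every sufficiently large $|U|$, Corollary 1.8 of Ref. [3] gives $\liminf_L L^{-4}\|\sum_xb_x\Psi\|^2\ge0.0015$ for the half-filled ground state $\Psi$ at $h=0$. By their Lemma 2.2, $\Psi$ is a ground state on the whole Fock space. The variational argument of Ref. [14] then gives (3).

Expectations refer to the Gibbs state at inverse temperature $\beta$, and products are ordered in imaginary time. We write

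- $X=(x,\tau)$, $\ \xi=(k,\nu)$, $\ \int_X=\sum_x\int_0^\beta d\tau$ and $\mathcal V=\beta L^2$;
- $m=\langle\sigma_x\rangle$ and $\langle A;A'\rangle=\langle AA'\rangle-\langle A\rangle\langle A'\rangle$.

Constants $C,c$ may depend on $U$ and on their subscripts, but not on $h,L,\beta,\xi$.

Rotating about the field direction gives $G(X):=\langle\varphi_X\varphi_0\rangle=\langle\rho_X\rho_0\rangle$. Its Fourier transform $\chi_h(k,\nu)$ is therefore both the pair-phase response at $k$ and the density response at $Q+k$. In the ground state,

$$\chi_h(k,\nu)=\int_0^\infty\frac{2\omega}{\omega^2+\nu^2}\,S_h(Q+k,\omega)\,d\omega ,\tag{4}$$

where $S_h$ is the dynamical structure factor of $n_x-1$.

Gauge invariance gives the Ward identity $h\chi_h(0)=m$, and Lemma 2 will show that $G\ge0$. Hence

$$p_h(\xi)=h\chi_h(\xi)/m\in[0,1]$$

is the characteristic function of a probability measure on space-time, even in each coordinate. The sum rules of Appendix B give

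$$1-p_h(k,0)\le\frac{k^2}{2mh},\qquad 1-p_h(0,\nu)\le\frac{\nu^2}{4h^2},\qquad \nu^2\chi_h(k,\nu)\le C.\tag{5}$$

To probe the system we replace $h\sigma_x$ by $z_Xb_x^\dagger+\bar z_Xb_x$, with independent complex sources $z,\bar z$. We also insert *pins*. A pin $a_j$ is an operator $c_\downarrow(v)c_\uparrow(v)$, or its adjoint, acting at a given time, where $v$ is a real normalized orbital. These two cases are the two *types* of pin.

Products of pins span an algebra containing all local terms of (1). Indeed $n_x-1=[b_x^\dagger,b_x]$, $\ \Pi_x=2\{b_x,b_x^\dagger\}-1$, and $\sum_sc^\dagger_{xs}c_{ys}=[b_x^\dagger,c_{x\downarrow}c_{y\uparrow}+c_{y\downarrow}c_{x\uparrow}]$ for $x\ne y$.

The next two lemmas are proved in Appendix A. Lemma 1 is a version with pins of the zero-freeness results of Refs. [3,7]. For on-site pins at $\zeta=0$, the signs in Lemma 2(b) correspond to Lemma 2.3 of Ref. [3].

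**Lemma 1.** *The partition function with sources and inserted factors $1+s_ja_j$ has nonnegative expansion coefficients. Let the sources and the $s_j$ depend analytically on parameters in a connected open set. Suppose that either*

*(i) all coefficients of creation operators have ${\rm Im}\ge0$ and all coefficients of annihilation operators have ${\rm Im}\le0$, or*

*(ii) all coefficients have ${\rm Re}\ge0$.*

*Then the partition function has no zeros or vanishes identically. The same holds for $g=0$ with any number of operators $\Pi_x$ inserted.*

Our main probe is the twist

$$z_X=h(1+\zeta\cos\xi\cdot X),\qquad \bar z_X=h(1-\zeta\cos\xi\cdot X),\tag{6}$$

which adds the source $i\zeta h\cos(\xi\cdot X)\varphi_X$. We denote its partition function and expectation by $Z_\zeta$ and $\langle\cdot\rangle_\zeta$.

**Lemma 2.** *Let there be $n$ pins.*

*(a) For complex $|\zeta|\le\frac12$, their product has expectation bounded by $C_n$, and $|\partial_\zeta\log Z_\zeta|\le3h\,\partial_h\log Z_0$. The last bound also holds for $g=0$ with insertions of $\Pi_x$.*

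*(b) For real $|\zeta|\le\frac12$, the covariance $\langle a_i;a_j\rangle_\zeta$ is nonpositive for pins of equal type and nonnegative for opposite types. Call its modulus $\kappa_{ij}$. For products $a_I,a_J$ over disjoint groups,*
$$|\langle a_I;a_J\rangle_\zeta|\le C_n\sum_{i\in I,\,j\in J}\kappa_{ij}.$$

*(c) At $\zeta=0$, put $R=(a_1-\langle a_1\rangle)(a_2-\langle a_2\rangle)$ and $\eta_i=\kappa_{i3}+\kappa_{i4}$. For $J\subset\{3,4\}$,*
$$|\langle R;a_J\rangle|\le C\big(\sqrt{\kappa_{12}\eta_1\eta_2}+\eta_1\eta_2\big).$$

By (b), $G(X)$ is for $X\neq0$ the sum of the four $\kappa$'s between on-site pins at $0$ and $X$. A covariance of pins is a semidefinite quadratic form in each orbital, so it is bounded by its trace over the orbital's support. The Ward identity therefore gives, for local products of pins $A,A'$ at $\zeta=0$,

$$\int_X|\langle A_X;A'_0\rangle|\le C_{A,A'}/h,\tag{7}$$

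uniformly in the times at which the pins act.

Define the averaged second-order response

$$D[A]=\partial_\zeta^2\,\mathcal V^{-1}\!\int_X\langle A_X\rangle_\zeta\Big|_{\zeta=0}.$$

A pseudospin rotation by $\pi$ about the field reverses $\zeta$. So $\langle\sigma\rangle_\zeta$ is even in $\zeta$, while $\langle\varphi\rangle_\zeta$ and $\langle\rho\rangle_\zeta$ are odd. For $2\xi\neq0$,

$$\partial_\zeta\langle\varphi_X\rangle_\zeta\big|_0=ih\chi_h(\xi)\cos\xi\cdot X,\qquad D[\sigma]=-\tfrac12h^2\partial_h\chi_h(\xi).\tag{8}$$

Lemma 2(a) and Cauchy's estimate bound $D[\sigma]$, and Lemma 2(b) gives $h\partial_hm\le m$. Thus $h\partial_hp_h$ is bounded. The first two bounds in (5) control the second moments of the probability measure. We can therefore let $\beta\to\infty$, and then $L\to\infty$ along a subsequence on which $p_h(\xi)$ converges locally uniformly in $h>0$ and $\xi$. The theorems below hold for every such thermodynamic limit.

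We now expand in $g$. Up to a constant factor, $Z_\zeta$ is the average of a free-fermion trace $\mathcal W_\zeta$ over a Poisson set of space-time points of intensity $g$, with $\Pi_x$ inserted at each point. By Lemma 1, weighting the Poisson law by $\mathcal W_\zeta$ defines a probability law $\mathbb E_\zeta$ for real $|\zeta|<1$. Its $n$-point correlation functions are

$$g^n\langle\Pi_{X_1}\cdots\Pi_{X_n}\rangle_\zeta.\tag{9}$$

**Lemma 3.** *If $Y$ is a function of the point set, bounded by a polynomial in the number of points, then*
$$\big|\partial_\zeta^2\mathbb E_\zeta Y\big|^2_{\zeta=0}\le Ch\mathcal V\,{\rm Var}_0Y.$$

*Proof.* The rotation by $\pi$ commutes with every $\Pi_x$, so $\mathcal W_\zeta$ is even in $\zeta$ for each configuration. Put $F=\partial_\zeta^2\log\mathcal W_\zeta|_0$. At $\zeta=0$,

$$\partial_\zeta^2\mathbb E_\zeta Y={\rm Cov}_0(Y,F),\qquad \partial_\zeta^4\log Z_\zeta=\mathbb E_0\,\partial_\zeta^4\log\mathcal W_\zeta+3\,{\rm Var}_0F.$$

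By Lemma 2(a) and Cauchy's estimate, the two fourth derivatives are bounded by $Ch\partial_h\log Z_0$ and $Ch\partial_h\log\mathcal W_0$. Both bounds have mean $Chm\mathcal V$. Hence ${\rm Var}_0F\le Ch\mathcal V$, and the Cauchy–Schwarz inequality finishes the proof. ∎

## III. Results

We start with the static order. Call a sequence $(h,L,\beta)$ *admissible* if $h\to0$, $\ L,\beta\to\infty$, and the order parameter at field $h/2$ tends to $m_0$. By concavity of $e$, this holds whenever $L$ and $\beta$ grow fast enough.

The order parameter increases with the field and cannot exceed $m_0$ in the limit, so it tends to $m_0$ on all of $[h/2,2h]$. By Lemma 1 it is analytic with nonnegative real part for ${\rm Re}\,h>0$, so $h^2\partial_h^2m$ is bounded. Consequently, along admissible sequences,

$$h\,\partial_hm\to0.\tag{10}$$

Let $B$ be a square whose side is a power of two, and write $\sigma_B,\varphi_B,\rho_B$ for averages over $B$.

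**Lemma 4.** *There are numbers $\epsilon_B\ge|B|^{-1}$, tending to zero as $B$ grows, such that along admissible sequences $\limsup\langle\varphi_B^2\rangle\le\epsilon_B$, uniformly for fields in $[h/2,2h]$. Moreover, uniformly in real $|\zeta|<\frac12$, in $\xi$, and in the space-time position of $B$,*

$$\limsup\Big(|\langle\sigma_B;\sigma_B\rangle_\zeta|+|\langle\varphi_B;\varphi_B\rangle_\zeta|+|\langle\rho_B;\rho_B\rangle_\zeta|\Big)\le C\sqrt{\epsilon_B}.\tag{11}$$

*Proof.* All limit states belong to the compact set $\mathcal G$ of translation-invariant states $\omega$ that minimize the zero-field energy density and have $\omega(\sigma_0)=m_0$. Put $\epsilon_B=|B|^{-1}+\max_{\mathcal G}\omega(\varphi_B^2)$.

Almost every ergodic component $\omega'$ of $\omega\in\mathcal G$ minimizes the energy [15]. The variational principle, applied with a field of arbitrary phase, gives $\omega'(\sigma_0)^2+\omega'(\varphi_0)^2\le m_0^2$. Since $\omega'(\sigma_0)$ has mean $m_0$, we get $\omega'(\varphi_0)=0$ almost surely. Thus $\omega(\varphi_B^2)\to0$. This convergence is monotone under doubling of $B$, so it is uniform on $\mathcal G$ by Dini's theorem. The extension (11) is proved in Appendix A. ∎

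Our central estimate is a closed differential equation for the response. Put $\gamma_B(k)=\big||B|^{-1}\sum_{x\in B}e^{ik\cdot x}\big|^2$.

**Proposition 5.** *There are $\delta_B>0$, tending to zero as $B$ grows, such that along admissible sequences*

$$\limsup\ \sup_{|k|\le1,\ \nu}\big|h\partial_hp_h-p_h+\gamma_B(k)\,p_h^2\big|\le\delta_B.\tag{12}$$

*Proof.* The point $\xi=0$ is trivial, since $p_h(0)=\gamma_B(0)=1$. For $\xi\neq0$ we compute in two ways the response of the squared length

$$O=\sigma_B^2+\varphi_B^2+\rho_B^2 .$$

*Step 1: $O$ has a small susceptibility.* The form $\Xi(A)=\int_X\langle A_X;A_0\rangle$ is positive semidefinite on equal-time Hermitian operators. Write

$$O=m^2+2m(\sigma_B-m)+(\sigma_B-m)^2+\varphi_B^2+\rho_B^2 .$$

We have $h\,\Xi(\sigma_B)=h\partial_hm\to0$ by (10), and $\Xi(\rho_B^2)=\Xi(\varphi_B^2)$ by symmetry.

The operators $(\sigma_B-m)^2$ and $\varphi_B^2$ are combinations of averages over $x,y\in B$ of the products $R$ in Lemma 2(c). In the first term of that bound, use $\sqrt{\eta_1\eta_2}\le\eta_1+\eta_2$ and $h\int_X\eta_i\le C$. The average of $\sqrt{\kappa_{12}}$ is asymptotically at most $C\sqrt{\epsilon_B}$.

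In the second term, first average $\eta_1$ over $x$. The result is bounded by two correlations $\langle\varphi_B\varphi_{X'}\rangle$, each at most $\langle\varphi_B^2\rangle^{1/2}$. Then integrate $\eta_2$. Altogether,

$$\limsup h\,\Xi(O)\le C\sqrt{\epsilon_B}.\tag{13}$$

*Step 2: $O$ is generated by the auxiliary field.* Consider the algebra generated by the operators $\Pi_x$ and

$$[\hat K,\Pi_x]=2K_x\Pi_x,\qquad K_x=\sum_{y\sim x}K_{xy}.$$

It contains $K_{xy}=\frac12(K_x-\Pi_yK_x\Pi_y)$ and $P_x=\frac12(1+\Pi_x)$. Put $O_{xy}=\sigma_x\sigma_y+\varphi_x\varphi_y+\rho_x\rho_y$. Then $O_{xx}=3P_x$, and for neighbors

$$P_xP_yK_{xy}^2P_xP_y=P_xP_y+O_{xy}.$$

Conjugation by $e^{i\pi K_{yy'}/2}$ sends $O_{xy}$ to $-O_{xy'}$ when $x\ne y,y'$. Hence every $O_{xy}$ lies in the algebra. So $O$ is a finite combination of products $M_1\cdots M_r$, each factor being a $\Pi_x$ or a $[\hat K,\Pi_x]$. These matrices and $O$ are real, so the coefficients can be taken real.

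Fix a small $\delta$. Spread the factors of each product, in their order, over disjoint subintervals of $[0,\delta]$ with smooth probability densities. Call the resulting observable $A$.

All on-site terms and sources commute with $\Pi_x$, so $[\hat K,\Pi_x]$ is exactly the time derivative of $\Pi_x$, even under the twist. Integrating by parts expresses $A$ through products of $\Pi$'s with bounded real weights. By (9), there is a local function $Y_X$ of the point set with $\mathbb E_\zeta Y_X=\langle A_X\rangle_\zeta$. It is the corresponding weighted sum over tuples of distinct points.

For $X$ outside a fixed neighborhood of the origin, ${\rm Cov}_0(Y_X,Y_0)=\langle A_X;A_0\rangle$. Inside that neighborhood the covariance is at most $C_{B,\delta}$, because the functions (9) are bounded by $g^n$ at $\zeta=0$.

Now shrink the insertion times to zero. Each time derivative produces a commutator with the Hamiltonian, which is again a finite combination of products of pins. Thus, in expectations with no other insertion nearby, $A-O$ is an integral of such products with total weight at most $C_B\delta$. Lemma 2(a), Cauchy's estimate and (7) give, with $Y=\int_XY_X$,

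$$|D[A]-D[O]|\le C_B\delta,\qquad h\,{\rm Var}_0Y/\mathcal V\le h\,\Xi(O)+C_B\delta+hC_{B,\delta}.$$

Apply Lemma 3, take the admissible limit, and then let $\delta\to0$. By (13),

$$\limsup|D[O]|\le C\epsilon_B^{1/4},\tag{14}$$

uniformly in $\xi$.

*Step 3: direct evaluation.* Let $V(\zeta)$ be the space-time average of

$$\langle O\rangle_\zeta-\langle\sigma_B\rangle_\zeta^2-\langle\varphi_B\rangle_\zeta^2-\langle\rho_B\rangle_\zeta^2 .$$

It is analytic for $|\zeta|<\frac12$, and Lemma 2(a) bounds it independently of $B$. By (11) it is asymptotically $O(\sqrt{\epsilon_B})$ on the real diameter. Montel's theorem shows that $\limsup|V''(0)|$ tends to zero as $B$ grows.

The first-order response of $n_X$ is a combination of $e^{\pm i\xi\cdot X}$, with coefficients bounded by (7). So $\langle\rho_B\rangle_\zeta^2$ contributes $O(\gamma_B(k+Q))$ to the second derivative. This tends to zero as $B$ grows, uniformly for $|k|\le1$. The other two squares are given by (8):

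$$D[O]=-h^2\big(m\,\partial_h\chi_h+\gamma_B(k)\chi_h^2\big)+O(\gamma_B(k+Q))+V''(0).$$

Combining this with (14), (10) and $m\to m_0>0$ proves (12). ∎

From now on we work in the thermodynamic limit. For each $B$, inequality (12) holds there with $2\delta_B$ for almost every sufficiently small $h$. Otherwise a diagonal argument would produce an admissible sequence violating it.

**Theorem 1 (the GRPA form is exact).** *If $m_0>0$, there is a function $w(k,\nu)\ge0$, independent of $h$, such that*

$$\lim_{h\to0}\ \sup_{|k|\le1,\ \nu}\left|\frac{h\,\chi_h(k,\nu)}{m_0}-\frac{h}{h+w(k,\nu)}\right|=0.\tag{15}$$

*Proof.* By (12) and $\gamma_B\le1$, there is $h_0$ such that $h\partial_hp_h\ge\frac18$ whenever $h\le h_0$ and $|p_h-\frac12|\le\frac18$. So $p_h(\xi)$ crosses $\frac12$ at most once on $(0,h_0]$. Let $w(\xi)$ be the crossing point. Set $w=0$ if $p_h$ stays above $\frac12$, and $w=h_0$ if it stays below.

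Take any $h_n\to0$ and $\xi_n$. Along a subsequence, $k_n\to k_\infty$ and $p_{\lambda h_n}(\xi_n)$ converges locally uniformly to a function $p(\lambda)\in[0,1]$ on $(0,\infty)$. Let $B$ grow in (12).

- If $k_\infty\ne0$, then $\lambda p'=p$, and boundedness forces $p=0$.
- If $k_\infty=0$, then $\lambda p'=p-p^2$.

In both cases $p=\lambda/(\lambda+a)$ for some $a\in[0,\infty]$. Since the crossing is unique, $w(\xi_n)/h_n\to a$. Setting $\lambda=1$ and using $m\to m_0$ proves (15). ∎

We next determine $w$. A set of fields $\mathcal H$ has *logarithmic density one* if $\int_{\mathcal H\cap[h,1]}dh'/h'\sim\log(1/h)$ as $h\to0$.

**Theorem 2 (infrared bound).** *Suppose $m_0>0$.*

*(a) For every $\varepsilon>0$ and all $|\xi|\le1$,*

$$w(\xi)\ge c_\varepsilon|\xi|^{2+\varepsilon},\qquad w(k,0)\le k^2/m_0.\tag{16}$$

*(b) There are a set $\mathcal H$ of logarithmic density one and a length $\ell(h)=h^{-1/2+o(1)}$, with $\ell\le Ch^{-1/2}$, such that as $h\to0$ in $\mathcal H$,*

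$$\frac{h}{m_0}\,\chi_h(y/\ell,0)\to\frac1{1+|y|^2}$$

*locally uniformly in $y\in\mathbb R^2$.*

*Proof.* (a) The upper bound follows from (5) and $m\ge m_0$.

Every real characteristic function satisfies $1-p(2\xi)\le4[1-p(\xi)]$. Suppose $w(\xi)\le u$, and apply (15) at $h=\lambda u$ with $\lambda>3$. As $u\to0$, this gives $w(2\xi)\le[4\lambda/(\lambda-3)+o(1)]u$. Since $\lambda$ is arbitrary,

$$w(\xi)\le u\ \Longrightarrow\ w(2\xi)\le(4+o(1))\,u,\tag{17}$$

uniformly for $|\xi|\le\frac12$.

Also, $w$ is bounded below on the shell $\frac12\le|\xi|\le1$. Otherwise $p_{h_n}(\xi_n)\to1$ for some $h_n\to0$ and some $\xi_n$ in the shell. The proof of Theorem 1 excludes this if $k_\infty\ne0$, and the last bound in (5) excludes it if $k_\infty=0$. Iterating (17) over dyadic shells proves the lower bound.

(b) Put

$$W(s)=\sup_{|u|\le s}w(u,0,0),\qquad d_n=\log\frac{4W(2^{-n-1})}{W(2^{-n})}.$$

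By (17), $\liminf d_n\ge0$. By (16), $\sum_{n\le N}d_n=o(N)$. Hence $\sum_{n\le N}|d_n|=o(N)$. There is therefore a set of integers $n$ of density one along which $d_{n+j}\to0$ for every fixed $j$.

Let $\mathcal H$ be the union of the corresponding intervals $(W(2^{-n-1}),W(2^{-n})]$. Their logarithmic lengths tend to $\log4$, so $\mathcal H$ has logarithmic density one. For $h$ in the $n$th interval, set $\ell=2^n\sqrt{W(2^{-n})/h}$. The stated bounds on $\ell$ follow from (16).

Let $h\to0$ in $\mathcal H$ along a subsequence on which $2^{-n}\ell\to\theta\in[1,2]$. Put $\psi_h(y)=w(y/\ell,0)/h$. On either coordinate axis,

$$\sup_{|y|\le r}\psi_h(y)=r^2+o(1)\qquad\text{for } r=2^{j-n}\ell,\quad j\in\mathbb Z\text{ fixed}.\tag{18}$$

By Theorem 1, $p_{\lambda h}(y/\ell,0)=\lambda/(\lambda+\psi_h(y))+o(1)$. Small $r$ in (18) shows that the rescaled measures are tight. The inequality $1-p(y+y')\le2[1-p(y)]+2[1-p(y')]$, used at large $\lambda$, bounds $\psi_h$ locally off the axes. Along a further subsequence, $\psi_h$ thus converges locally uniformly to a continuous function $\psi$.

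For every $\lambda$, the function $\lambda/(\lambda+\psi)$ is a characteristic function. Hence $\psi=\lim_{\lambda\to\infty}\lambda[1-\lambda/(\lambda+\psi)]$ is negative definite and has the Lévy–Khinchin form [16]

$$\psi(y)=y\cdot My+\int(1-\cos y\cdot u)\,\Lambda(du).$$

The integral is $o(|y|^2)$ at infinity, so large $r$ in (18) gives $M_{ii}=1$. The integral must then vanish at all axis points $2^j\theta$, which forces $\Lambda=0$. Reflection symmetry makes $M$ diagonal. Every subsequential limit is therefore $\psi=|y|^2$. ∎

To pass to real frequencies we use finite compressibility, in the standard zero-field form

$$e(0,\mu)\ge e(0,0)-c_0\mu^2\qquad\text{for some }c_0<\infty\text{ and all small }\mu.\tag{19}$$

**Theorem 3 (a single sharp mode).** *Suppose $m_0>0$ and (19) holds. Then $c\nu^2\le w(0,\nu)\le C\nu^2$ for small $\nu$. Moreover, there are a set of fields of logarithmic density one and a time $T(h)$, with $c\le hT^2\le C$, for which the following holds. Put*

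$$\omega_h(k)=\sqrt{T^{-2}+v^2k^2},\qquad v=\ell/T=h^{o(1)},\qquad v\le C .$$

*Fix $y$ and $\varepsilon>0$, set $k=y/\ell$, and let $h\to0$ in that set. Then*

$$\int S_h(Q+k,\omega)\,d\omega=\frac{m_0+o(1)}{2hT^2\,\omega_h(k)},\tag{20}$$

*and the fraction of this weight outside $|\omega/\omega_h(k)-1|\le\varepsilon$ tends to zero.*

*Proof.* The lower bound on $w(0,\nu)$ follows from (5), and Appendix B derives the upper bound from (19).

The construction in Theorem 2(b) now applies to the frequency axis. It gives $T$ and a second set of logarithmic density one. On the intersection of the two sets, the same Lévy–Khinchin argument in three variables gives

$$p_h(y/\ell,y_0/T)\to\frac1{a^2+y_0^2},\qquad a^2=1+|y|^2.\tag{21}$$

Let $\varrho_h$ be the measure $(2h/m)S_h(Q+k,\omega)\,d\omega/\omega$, expressed in the variable $u=T\omega$. By (4), the left side of (21) equals $\int u^2(u^2+y_0^2)^{-1}d\varrho_h$, and at $y_0=0$ it is the total mass. The last bound in (5) gives $\int u^2d\varrho_h\le ChT^2\le C$.

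By uniqueness of the Stieltjes transform, $\varrho_h$ converges weakly to $a^{-2}\delta_a$. The second-moment bound makes $u$ uniformly integrable, so $u\,d\varrho_h$ converges to $a^{-1}\delta_a$ together with its total mass. This is the claim. ∎

These results bear directly on the simulations of Ref. [1], provided the order seen at $U=-4t$ persists in infinite volume. Theorem 1 justifies the structure of the GRPA response, although it does not assert that the GRPA values of $m_0$ or $v$ are correct. Under (19), the relative width of the roton vanishes in the limit of Theorem 3. The pair-breaking continuum and any amplitude mode together carry a vanishing fraction of the weight there.

A particle-hole transformation on one spin species carries all three theorems to the half-filled repulsive model in a staggered field. There they describe the transverse spin response, and (19) says that the uniform spin susceptibility is finite.

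## IV. Conclusions

We have shown that order alone forces the low-energy density response of the half-filled Hubbard model into the GRPA form, with an infrared exponent equal to two. Together with Refs. [3,4], this holds unconditionally on the square lattice at large $|U|$. With finite compressibility, the structure factor reduces at most scales to one relativistic pole.

The results fall short of a complete description in three ways:

1. Condition (19) is assumed in Theorem 3. It follows from reflection positivity in the Heisenberg limit [6], but we have no proof at finite $U$.
2. We have no rate in (12). We therefore cannot show that $v$ has a positive limit, or remove the exceptional set of fields.
3. The error in (15) is $o(1/h)$ in $\chi_h$. The theorems describe momenta up to arbitrarily large multiples of $1/\ell$, but not the limit $h\to0$ at fixed momentum.

## Appendix A: Zeros of the partition function

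*Proof of Lemma 1.* First take $g=0$, with any insertions of $\Pi_x$. Discretize the sources in time, so that they become finitely many pins. Between pins, the evolution is a product of two identical real free-fermion operators, one for each spin.

A term with creation pins $I$ and annihilation pins $J$ vanishes unless $|I|=|J|$. Moving all spin-up operators to the left produces $(-1)^{|I|}$, which cancels the signs from $c_\downarrow c_\uparrow=-c_\uparrow c_\downarrow$. The term is thus the square of a spinless trace.

By Wick's theorem it equals $d^2(\det\Gamma_{IJ})^2$, where $d$ is the spinless trace without pins and $\Gamma$ is a real contraction matrix. If $d=0$, insert a fugacity and remove it at the end. The Cauchy–Binet formula sums the terms to

$$d^2\det(1+\mathsf Z\,\Gamma\,\bar{\mathsf Z}\,\Gamma^T),$$

where $\mathsf Z,\bar{\mathsf Z}$ are the diagonal matrices of variables. This is nonzero for ${\rm Im}\,\mathsf Z>0>{\rm Im}\,\bar{\mathsf Z}$, since $\mathsf Z^{-1}+\Gamma\bar{\mathsf Z}\Gamma^T$ then has negative definite imaginary part.

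For $g>0$, the interaction contributes Trotter factors $1+ub_x^\dagger b_x$ and $1+ub_xb_x^\dagger$ with $u>0$. Insert two adjacent pins with variables $y,\bar y$, and call the resulting polynomial $f(y,\bar y)$. The Trotter factor is obtained as

$$\partial_y\big[y\,f(y,u/y)\big]_{y=0}.$$

The substitution respects the half-planes. Differentiation and real specialization preserve the absence of zeros by the Gauss–Lucas and Hurwitz theorems. Coefficients stay nonnegative.

Hurwitz's theorem also handles the Trotter limit and the boundaries of the half-planes, which proves (i). Multiplying creation variables by $-i$ and annihilation variables by $i$ leaves every term unchanged, which proves (ii). ∎

*Proof of Lemma 2.* Let $f_\zeta(s)=\langle\prod_j(1+s_ja_j)\rangle_\zeta$, which is affine in each $s_j$.

(a) For $s\ge0$ and $|\zeta|<1$, Lemma 1(ii) shows that $\partial_j\log f_\zeta$ has nonnegative real part. Harnack's inequality gives $|\partial_j\log f_\zeta|\le3\,\partial_j\log f_0$ for $|\zeta|\le\frac12$. Integrating in $s$,

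$$|f_\zeta(s)|\le f_0(s)^3.\tag{A1}$$

The coefficients of $f_0$ are at most one by Hölder's inequality for traces. Hence the coefficients of $f_\zeta$ are bounded. The bound on $\partial_\zeta\log Z_\zeta$ follows by applying the Harnack estimate to one pin at $s=0$ and integrating over its position. The same argument applies to $\mathcal W_\zeta$.

(b) Let $e_j=\pm1$ be the type of pin $j$. By Lemma 1(i), $f=f_\zeta$ is a real polynomial with no zeros when all ${\rm Im}(e_js_j)>0$. For such a multi-affine polynomial, Brändén's theorem [9] states that

$$\kappa_{ij}(s):=-e_ie_j\,\partial_i\partial_j\log f(s)\ge0$$

at every real $s$ where $f\neq0$. This gives the signs.

Increasing $s_l$ by $y$ multiplies $f$ by $1+ay$, where $a=\partial_l\log f$. For $l\ne i,j$, differentiation gives

$$\kappa_{ij}\ \longmapsto\ \kappa_{ij}+Y\,\partial_l\kappa_{ij}+Y^2\kappa_{il}\kappa_{jl},\qquad Y=\frac{y}{1+ay}.$$

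This quadratic is nonnegative for every real $Y$, so $(\partial_l\kappa_{ij})^2\le4\kappa_{ij}\kappa_{il}\kappa_{jl}$. On the cube $[0,1]^n$ we have $f\ge1$, $a\ge0$ and $\kappa_{ij}\le C_n$. Switching on pin $l$ therefore changes $\kappa_{ij}$ by at most

$$2\sqrt{\kappa_{ij}\kappa_{il}\kappa_{jl}}+\kappa_{il}\kappa_{jl}.\tag{A2}$$

Switching on $i$ or $j$ only divides $\kappa_{ij}$ by $(1+ay)^2$.

Let $\eta$ be the sum of the covariances between $I$ and $J$ at $s=0$. Switch on the pins one at a time. In (A2), with $i\in I$ and $j\in J$, one of $\kappa_{il},\kappa_{jl}$ also connects the two groups. All such covariances thus remain $O(\eta)$ throughout the cube.

Integrating the mixed derivatives of $\log f$ gives $f(s_I,s_J)-f(s_I,0)f(0,s_J)=O(\eta)$ on the cube. The coefficients of this polynomial are then $O(\eta)$, and its top coefficient is $\langle a_I;a_J\rangle_\zeta$.

(c) Switch on only pins 3 and 4, and denote the normalized expectation by $\langle\cdot\rangle_s$. The argument in (b) gives $\kappa_{i3}(s),\kappa_{i4}(s)=O(\eta_i)$ for $i=1,2$. Hence $\langle a_i\rangle_s-\langle a_i\rangle=O(\eta_i)$. Now

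$$\langle R\rangle_s=\langle a_1;a_2\rangle_s+(\langle a_1\rangle_s-\langle a_1\rangle)(\langle a_2\rangle_s-\langle a_2\rangle).$$

Two applications of (A2) bound $\langle R\rangle_s-\langle R\rangle$ by the expression in (c). The coefficients of $f(s)(\langle R\rangle_s-\langle R\rangle)$ are the required covariances. ∎

*Proof of (11).* We need an elementary case of the double cone theorem [17]. Let $f$ be entire, real at real points, and nonzero when all its variables lie in the upper half-plane. If $f$ has no zero on the closed diagonal of the box $\prod_j[-r_j,r_j]$, then it has none in the open box.

To see this, for $u\in(-1,1)^n$ evaluate $f$ at the point with coordinates $r_j(\lambda+u_j)/(1+u_j\lambda)$. As a function of $\lambda$ in the closed unit disc, the result has no nonreal zeros and no zero at $\pm1$. Its number of zeros is therefore independent of $u$, and it is zero for $u=0$. Taking $\lambda=0$ proves the assertion.

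Now insert, at one time, the pins

$$\prod_{x\in B}\big(1+s\,b_x^\dagger/|B|\big)\prod_{x\in B}\big(1-\bar s\,b_x/|B|\big).$$

For real $\zeta$ and $\bar s=s$, their expectation is a polynomial $f_\zeta(s)$ with real roots $s_j$. Put

$$v_\zeta=\sum_js_j^{-2}=-\partial_s^2\log f_\zeta(0)=|B|^{-2}\sum_{i,j}\kappa_{ij}.$$

By Lemma 2(b), the three covariances in (11) are at most $C(v_\zeta+|B|^{-1})$. It remains to bound $v_\zeta$.

Let $v$ be the supremum of $v_0$ over fields in $[h/2,h]$. The first part of Lemma 4 gives $\limsup v\le C\epsilon_B$. Set $S=\frac12v^{-1/2}$. Without the twist, all roots have modulus at least $2S$. The box property then excludes zeros for $|s|,|\bar s|<2S$.

Next use the sources $h(1\pm\alpha_X)$, where

$$\alpha_X=\zeta_1\frac{1+\cos\xi\cdot X}{2}+\zeta_2\frac{1-\cos\xi\cdot X}{2}.$$

By Lemma 1(i), the box property applies to the partition function in the four variables $(\zeta_1,\zeta_2,s,\bar s)$. Consider its diagonal $(u,u,2Su,2Su)$ with $|u|\le\frac12$. There the sources are uniform, and gauge invariance turns them into the field $h\sqrt{1-u^2}$. It rescales $s$ and $\bar s$ by factors of at most $\sqrt3$. So the diagonal has no zeros, and neither has the open box $|\zeta_i|<\frac12$, $\ |s|,|\bar s|<S$.

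The twist (6) corresponds to $(\zeta_1,\zeta_2)=(\zeta,-\zeta)$. Hence all roots of $f_\zeta$ satisfy $|s_j|\ge S$. Nonnegativity of the pin coefficients and (A1) give $|f_\zeta(iS)|\le e^{6S}$. Therefore

$$\tfrac12S^2v_\zeta\le\sum_j\log(1+S^2/s_j^2)\le12S,$$

and $v_\zeta\le48\sqrt v$. ∎

## Appendix B: Sum rules and the compressibility

Apply Bogoliubov's inequality [6] to $A=\frac12\sum_xe^{ik\cdot x}n_x$ and $\sum_xe^{ik\cdot x}\varphi_x$. Their commutator has expectation of modulus $m$ per site. The double commutator $\langle[A^\dagger,[\hat H_h,A]]\rangle$ is at most $hm+k^2/2$ per site. Hence

$$m^2\le\chi_h(k,0)\,(hm+k^2/2),$$

which gives the first bound in (5).

For the response $\chi_A$ of a Fourier component $A$, the spectral representation gives

$$\nu^2\chi_A(\nu)=\langle[A^\dagger,[\hat H_h,A]]\rangle-\chi_{[\hat H_h,A]}(\nu).$$

Taking $A=\sum_xe^{ik\cdot x}\varphi_x$ proves the third bound, because the double commutator is a sum of bounded local terms. Taking $A=\frac12\sum_xn_x$, for which $[\hat H_h,A]=ih\sum_x\varphi_x$, gives

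$$\tfrac14\nu^2\chi_h(Q,\nu)=hm\,[1-p_h(0,\nu)].$$

Together with $\chi_h\le m/h$, this proves the second bound.

Finally, assume (19). Use the sources $z=he^{\alpha}$ and $\bar z=he^{-\alpha}$, with $\alpha=\zeta\cos\nu\tau$ and $\nu\ne0$. They satisfy Lemma 1(ii) for $|\zeta|<\pi/2$. The argument of Lemma 2(a) therefore applies, and for small $\zeta$,

$$\mathcal V^{-1}\log(Z_\zeta/Z_0)=\tfrac14\zeta^2hm\,[1-p_h(0,\nu)]+O(h\zeta^4).$$

Conjugation by $\exp(\frac\alpha2\sum_xn_x)$ replaces these sources by the field $h$ and a real chemical potential of modulus at most $|\zeta\nu|/2$. By Hölder's inequality for traces, the left side is in the thermodynamic limit at most

$$\max_{|\mu|\le|\zeta\nu|/2}\big[e(h,0)-e(h,\mu)\big].$$

Concavity in $h$ and continuity in $\mu$ give

$$e(h,0)\le e(0,0)-hm_0,\qquad e(h,\mu)\ge e(0,\mu)-h(m_0+o(1))$$

as $(h,\mu)\to0$. With (19), we obtain, as $h,\nu\to0$,

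$$m_0\,[1-p_h(0,\nu)]\le c_0\nu^2/h+C\zeta^2+o(1)/\zeta^2.$$

Fix a small $\zeta$ and take $h=4c_0\nu^2/m_0$. For small $\nu$ this gives $p_h(0,\nu)>\frac12$. Thus $w(0,\nu)\le4c_0\nu^2/m_0$, as required in Theorem 3.

## References

[1] E. Vitali, P. Kelly, A. Lopez, G. Bertaina and D. E. Galli, arXiv:1912.06272.

[2] H. Zhao, F. Yuan, T. Ma and P. Zou, arXiv:2305.09685.

[3] A. Mishra and A. Senthilkumar, arXiv:2612.23527.

[4] N. Chadha, T. Wang, P. A. Nosov, M. G. Scheer and E. Khalaf, arXiv:2611.03241.

[5] S. Stringari, arXiv:cond-mat/9311020; T. Momoi, arXiv:cond-mat/9406077; T. Koma, arXiv:2105.04970.

[6] F. J. Dyson, E. H. Lieb and B. Simon, J. Stat. Phys. **18**, 335 (1978); T. Kennedy, E. H. Lieb and B. S. Shastry, J. Stat. Phys. **53**, 1019 (1988).

[7] C. Rayudu, T. Misawa, A. Zhao and J. Takahashi, arXiv:2609.23942.

[8] P. Hasenfratz and F. Niedermayer, Z. Phys. B **92**, 91 (1993).

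[9] P. Brändén, Adv. Math. **216**, 302 (2007).

[10] S. M. A. Rombouts, K. Heyde and N. Jachowicz, Phys. Rev. Lett. **82**, 4155 (1999).

[11] E. H. Lieb, Phys. Rev. Lett. **62**, 1201 (1989).

[12] H. Duminil-Copin and R. Panis, *An alternative approach for the mean-field behaviour of spread-out Bernoulli percolation in dimensions $d>6$* (2024).

[13] C. N. Yang and S. C. Zhang, Mod. Phys. Lett. B **4**, 759 (1990).

[14] T. A. Kaplan, P. Horsch and W. von der Linden, J. Phys. Soc. Jpn. **58**, 3894 (1989).

[15] O. Bratteli and D. W. Robinson, *Operator Algebras and Quantum Statistical Mechanics*, Vols. 1 and 2 (Springer).

[16] C. Berg and G. Forst, *Potential Theory on Locally Compact Abelian Groups* (Springer, 1975).

[17] H. J. Borchers, Nuovo Cimento **19**, 787 (1961).
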